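\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The randomized competitive ratio of parallel paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In parallel paging, $p$ processors with disjoint request sequences share a memory of $k$ pages, and each advances at a speed that depends on how often it faults. The known guarantees give the online algorithm a constant factor more memory than the optimum, and achieve a competitive ratio $O(\log p)$ that no deterministic algorithm can improve.

We determine the randomized ratio up to an absolute constant, for every amount of extra memory and every $\ell_q$ norm of the completion times. With \emph{no extra memory} it is $\Theta(\log k)$ for every norm, the same as for a single processor. With a constant factor of extra memory it is $\Theta(\log\log p)$ for average completion time, exponentially below the deterministic ratio, and $\Theta(\log p/\log\log p)$ for makespan. The upper bounds hold for every fault latency, and the lower bounds for all sufficiently large latencies. We also show that the randomized ratio of green paging is $\Theta(\log\log p)$, and that the ratio for makespan becomes at least linear in $p$ if processors may share pages.
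\end{abstract}
\maketitle

\section{Introduction}

This article studies how to divide a memory among several processors without knowing their future requests. We first recall why allocating memory is a separate problem from replacing pages (subsection~\ref{sub:alloc}). We then review parallel paging (subsection~\ref{sub:par}) and describe our results section by section (subsection~\ref{sub:results}).

\subsection{Replacement and allocation}\label{sub:alloc}
Page replacement for one processor is well understood. Against an offline optimum with $h\le k$ pages, the best competitive ratio with $k$ pages is $\frac{k}{k-h+1}$ for deterministic algorithms~\cite{st}. For randomized algorithms it is $\Theta(\rho)$~\cite{mark,young}, where
\[
\rho=1+\ln\frac{k}{k-h+1}.
\]
Peserico~\cite{pes} showed that the classic deterministic policies keep essentially the same guarantee when capacity fluctuates adversarially. He concluded that replacement can be separated from the choice of capacities. What remains is to make that choice, either for one process that pays for its memory (RAM rental~\cite{chrobak}) or for several processes that compete for it.

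\subsection{Parallel paging}\label{sub:par}
In parallel paging a hit takes one step and a fault takes $s$ steps, during which the other processors keep running. The order in which the sequences interleave therefore depends on the algorithm's own decisions. The problem goes back to Fiat and Karlin~\cite{fk}. Hassidim~\cite{has} showed that LRU can perform very poorly, and he and L\'opez-Ortiz and Salinger~\cite{ls} proved offline versions NP-hard.

The closest work to ours is by Agrawal, Bender, Das, Kuszmaul, Peserico and Scquizzato~\cite{a21,a22}. When $k/h$ is a sufficiently large constant, they proved that the deterministic ratio is $\Theta(\log p)$ both for average completion time and for makespan. They obtained the same ratio for \emph{green paging}, a form of RAM rental in which one processor chooses capacities between $k/p$ and $k$ and pays their integral over time. To our knowledge no better ratio was known for randomized algorithms, and no polylogarithmic ratio was known for $h=k$.

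\subsection{Our results}\label{sub:results}
Let $C$ be the vector of completion times. Minimizing $\|C\|_1$ minimizes average completion time, and $\|C\|_\infty$ is the makespan. We write $\log$ for the logarithm in base $2$.

\begin{theorem}\label{thm:main}
Let $2\le p\le h\le k$ and $1\le q\le\infty$, and put
\[
\gamma=\frac hk\,(\rho+\log\log p),\qquad \bar q=\min(q,\log p),\qquad
\Gamma=1+\gamma+\frac{\bar q}{\log(2+\bar q/\gamma)}.
\]
For every $s$, some randomized online algorithm has $(h,k)$-competitive ratio $O(\Gamma)$ for $\|C\|_q$, with no additive term. If $s\ge k^2$, every randomized online algorithm has ratio $\Omega(\Gamma)$, even with an additive term. The hidden constants are absolute.
\end{theorem}

The main cases are the following.
\begin{center}
\begin{tabular}{lcc}
 & average completion time & makespan\\ \hline
$k/h$ a large constant, deterministic \cite{a21,a22} & $\Theta(\log p)$ & $\Theta(\log p)$\\
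$k/h$ any constant $>1$, randomized & $\Theta(\log\log p)$ & $\Theta(\log p/\log\log p)$\\
$k=h$, randomized & $\Theta(\log k)$ & $\Theta(\log k)$
\end{tabular}
\end{center}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:shared} shows that the usual assumption of disjoint sequences is necessary.

Section~\ref{sec:one} treats a single processor. It reduces the choice of capacities to a version of Meyerson's parking permit problem~\cite{mey}. We need more than a good ratio for green paging here: the loss on the optimum's running time must be only a constant, and the losses $\rho$ and $\log\log p$ on its memory use must add rather than multiply. Section~\ref{sec:many} combines $p$ copies of this procedure to prove the upper bound in theorem~\ref{thm:main}.

Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:apps} derives consequences for green paging and for the offline problem, and section~\ref{sec:end} concludes.

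Several ingredients are borrowed. Boxes come from \cite{adaptive,a21}, and the idea of running a green paging algorithm on equal shares of memory from~\cite{a21}. The fractional update is the standard one for online covering~\cite{bn}. Its rounding, and the nested random episodes of section~\ref{sec:lower}, adapt~\cite{mey}. Boxes are packed by list scheduling~\cite{gg}. The order $\log p/\log\log p$ appears for related reasons in non-clairvoyant scheduling~\cite{rs}, and in~\cite{a22} as a lower bound for a restricted class of algorithms built on green paging.

\section{Model and terminology}\label{sec:model}

Each processor has a finite, possibly empty, sequence of requests. Except in section~\ref{sec:shared}, different processors request different pages. The memory is initially empty and time is discrete.

At each step the algorithm may evict pages that are not in use. It also decides which processors begin serving their next request; a processor may be kept waiting. A request for a page in memory takes one step. Any other request is a \emph{fault}: it takes $s\ge1$ steps, and the page occupies a slot from the first of them. Pages enter memory only through faults. An online algorithm learns a processor's next request, or that there is none, when the previous one is completed.

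\begin{definition}
A randomized algorithm with $k$ slots has $(h,k)$-competitive ratio $\beta$ for $\|C\|_q$ if $\E\|C\|_q\le\beta\|C^*\|_q+\beta_0$ on all inputs fixed in advance. Here $C^*$ is the vector achieved by an optimal offline algorithm with $h$ slots, and the additive term $\beta_0$ does not depend on the sequences.
\end{definition}

Consider any way of serving one processor. Its \emph{time} $\tau$ is the number of steps in which the processor is serving a request. Its \emph{area} $A$ is the sum, over those steps, of the number of slots holding its pages. The times $\tau_i$ and areas $A_i$ of the offline algorithm satisfy
\begin{equation}\label{eq:opt}
\tau_i\le C^*_i,\qquad \sum_{i:\,C^*_i\le t}A_i\le ht\quad\text{for all }t.
\end{equation}
The \emph{occupancy} $m(r)$ of a request $r$ is the number of the processor's pages in memory during the last step of $r$. Occupancy rises only at faults, and by at most one. Also
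\begin{equation}\label{eq:area}
A\ge s\sum_{r\text{ a fault}}m(r).
\end{equation}

\begin{definition}
A \emph{box} of height $x$ serves consecutive requests of one processor, starting with none of its pages in memory, using at most $x$ slots and at most $3sx$ steps. Its \emph{price} is $sx^2$.
\end{definition}

The pages of a box are evicted when it ends, so a processor needs no memory while it waits between boxes. The letter $c$ denotes positive absolute constants, not always the same one.

\section{Sharing pages makes the ratio linear}\label{sec:shared}

If sequences may overlap, the offline algorithm can use some processors to prefetch for another. In this section only, a request for a page that another processor is loading waits for the load to finish.

\begin{theorem}
If processors may share pages, $2\le p\le h/2$ and $s\ge p$, then every randomized online algorithm has ratio $\Omega(ph/k)$ for makespan.
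\end{theorem}

\begin{proof}
Divide $2k$ pages evenly among $p-1$ helpers. The input consists of many rounds. In each round every helper requests each of its pages once, and the remaining processor requests $\lfloor h/2\rfloor$ independent, uniformly random pages among all $2k$.

When a random request is revealed, its page occupies no online slot with probability at least $1/2$. The online makespan is thus $\Omega(sh)$ per round in expectation.

In each round the offline algorithm first runs the helpers in parallel, with one working slot each, and retains the pages that the remaining processor will need. That processor then has only hits. A round takes at most $s\lceil 2k/(p-1)\rceil+h/2=O(sk/p)$ steps.
\end{proof}

\section{One processor can rent memory at a doubly logarithmic premium}\label{sec:one}

Fix one sequence and a \emph{reference service} of it that has time $\tau$ and area $A$ and uses at most $h$ slots. We first cut the sequence into pieces that resemble boxes.

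\begin{lemma}\label{lem:blocks}
The sequence can be partitioned into \emph{blocks} of consecutive requests, each with an integer \emph{size} $\mu\in[1,h]$, so that
\[
\sum s\mu\le2\tau,\qquad \sum s\mu^2\le4A.
\]
A block of size $\mu$ has at most $s\mu$ requests and at most $2\mu$ distinct pages. On it, the reference service has at most $\mu$ faults and occupancy at most $\mu$.
\end{lemma}

\begin{proof}
Delete the steps in which the processor waits, and let $t(r)$ be the time at which $r$ is completed. Repeatedly choose an unassigned request $r$ of largest occupancy $\mu$. Form a block of size $\mu$ from the unassigned requests completed in the open window of length $s\mu$ centred at $t(r)$.

An earlier window is at least as long as this one and does not contain $t(r)$, so it removes only a prefix or a suffix. The block is therefore consecutive. Completions are at least $1$ apart, and completions of faults at least $s$ apart, which bounds the requests and the faults. Every page of the block is in memory at the end of its first request or causes a fault in it, which bounds the distinct pages.

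Among the $\mu$ pages present at $t(r)$, the $j$th most recently loaded has occupied a slot since time $t(r)-js$ or earlier. Hence the interval $(t(r)-s\mu/2,\,t(r)]$ lies in $(0,\tau]$, and at least $\mu/2$ slots are occupied throughout it. These intervals are disjoint for different blocks, because a later centre is at distance at least $s\mu/2$ from $t(r)$ and has no larger size. Summing their lengths and their areas gives the two inequalities.
\end{proof}

Our procedure RENT$(u,R)$ takes powers of two $u\ge1$ and $R\ge2$ such that $\theta=Ru\le k$. It uses the set $H$ of heights consisting of $u$, the powers of two in $[\theta,k)$, and $k$.

For every $x\in H$ it divides the sequence greedily, from left to right, into \emph{$x$-phases}.
\begin{itemize}
\item For $x<k$, an $x$-phase is a maximal segment with at most $x$ distinct pages and at most $sx$ requests.
\item For $x=k$, RENT simulates the randomized marking algorithm\footnote{It marks each requested page. When it must evict, it chooses a uniformly random unmarked page, after erasing all marks if there is none.} with $k$ slots on the whole sequence. A $k$-phase is a maximal segment with at most $k$ simulated faults and at most $sk$ requests.
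\end{itemize}
Whether a request starts a new phase is known as soon as the request is revealed. Every suffix of an $x$-phase can be served online in a box of height $x$. For $x=k$, the box keeps a subset of the simulated memory and has at most $2k$ faults.

\begin{lemma}\label{lem:cover}
A block of size $\mu$ meets at most two $x$-phases if $2\mu\le x<k$. It meets at most $8\rho$ $k$-phases in expectation.
\end{lemma}

\begin{proof}
If the block met three $x$-phases, it would contain an entire phase and the following request, contradicting maximality.

For the second claim we use the standard analysis of marking~\cite{mark,young}. Divide the sequence greedily into \emph{periods}, maximal segments with at most $k$ distinct pages. The simulation has at most $k$ faults in a period. If $\nu\ge1$ pages of a period are absent from the previous one, its expected number of faults is at most
\[
\nu+\sum_{j=\nu+1}^{k}\frac{\nu}{j}\le\nu\Big(1+\ln\frac k\nu\Big)\le\rho\,(\nu+k-h).
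\]
The last step is immediate for $\nu\ge k-h+1$. For smaller $\nu$ it holds because the middle expression increases with $\nu$.

The reference service has at least $\nu+k-h$ faults on that period and its predecessor together. All but three of the periods meeting the block lie in it together with their predecessor. So the block has at most $3k+2\rho\mu\le5\rho k$ simulated faults in expectation.

Each $k$-phase that the block meets, except the first and last, contains $k$ of these faults or $sk$ of its requests. The expected number of phases is at most $2+5\rho+1\le8\rho$.
\end{proof}

RENT chooses its boxes as follows. Let $\pi_u=\pi_k=1/3$, and divide a further $1/3$ equally to define $\pi_x$ for the other heights, if any. Draw $\xi$ uniformly from $(0,1]$, once. Keep a weight $w_x$ for each height and a clock $z$, all initially $0$. Serve the first $u$-phase in a box of height $u$. On each later request:
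\begin{enumerate}
\item Reset $w_x$ to $0$ for each $x$ such that the request starts an $x$-phase.
\item While $\sum_xw_x<1$, increase $z$ continuously, with $dw_x/dz=(w_x+\pi_x)/x^2$ for all $x$.
\item If the request is outside the phase of the current box, find the height $x$ with
\[
\xi\in I_x=\Big(\sum_{x'>x}w_{x'},\ \sum_{x'\ge x}w_{x'}\Big],
\]
and open a box of height $x$ for the rest of the current $x$-phase.
\end{enumerate}
The weights do not depend on $\xi$, and each phase receives at most one box.

\begin{theorem}\label{thm:rent}
Let $\lambda=\rho+\log(2+\log(k/u))$, and run RENT$(u,R)$ on the sequence or on any suffix of it. The boxes of height $u$ last at most $18\tau+X$ steps in total, and the other boxes have total price $P$, where $X\ge0$ and
\[
\E X\le cR^2\lambda A/u,\qquad \E P\le c\,(u\tau+R^2\lambda A).
\]
\end{theorem}

\begin{proof}
For a suffix, intersect the blocks with it; all the bounds on blocks remain valid. Let $z(\varphi)$ be the advance of the clock during a segment $\varphi$. Weights never exceed $1$, so every $x$-phase satisfies
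\begin{equation}\label{eq:clock}
z(\varphi)\le x^2\ln(1+1/\pi_x).
\end{equation}
Also $\sum_xx^2\,dw_x\le2\,dz$ while the clock runs.

\emph{Rounding.} Condition on the simulation. The interval $I_x$ is empty when an $x$-phase begins. Afterwards, a change of $\delta$ in a weight $w_{x'}$ with $x'\ge x$ adds at most $\delta$ to the measure of the points that $I_x$ has covered. So the probability that the phase receives a box is at most the total variation of these weights during the phase.

The total variation of a weight is at most twice its total increase, and $\sum_{x\in H,\,x\le x'}x^2\le3x'^2$. Hence, with $z$ the final value of the clock,
\begin{equation}\label{eq:round}
\E P\le12s\,\E z.
\end{equation}
Moreover, in step 3 the event $\xi\in I_u$ implies $\xi>1-w_u$. So a $u$-phase $\varphi$ other than the first receives a box with conditional probability at most $2z(\varphi)/u^2$.

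\emph{High blocks.} Call a block \emph{high} if $2\mu>u$. For such a block let $x$ be the least power of two that is at least $\max(2\mu,\theta)$; then $x\le2R\mu$. If $x<k$, cover the block by two $x$-phases. Otherwise $k\le2R\mu$, and we cover it by $k$-phases.

By lemma~\ref{lem:cover} and \eqref{eq:clock}, the expected advance of the clock on the block is at most $2x^2\ln(1+3|H|)$ in the first case and $8\rho k^2\ln4$ in the second. Both are at most $cR^2\lambda\mu^2$. The total advance $z_1$ on high blocks therefore satisfies
\[
s\,\E z_1\le cR^2\lambda A.
\]

\emph{The remaining phases.} Call a $u$-phase \emph{easy} if it is not contained in a high block. The \emph{load} of a $u$-phase is its number of requests plus $s$ times its number of distinct pages. The load bounds the duration of the phase's box, and is at most $\min(2su,2\tau)$.

A high block meets at most two easy phases, of total load at most $4su<8s\mu$. Any other block meets at most two $u$-phases and contributes at most $3s\mu$ to the load of each. So the easy phases have total load at most $8\sum s\mu\le16\tau$.

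Thus the boxes of the easy phases and of the first phase last at most $18\tau$ steps. The other boxes of height $u$ have expected total duration at most $2su\cdot2\E z_1/u^2$, which gives the bound on $\E X$.

If there is only one $u$-phase, then $P=0$. Otherwise every $u$-phase but the last has $u$ distinct pages or $su$ requests. In that case $su\le\tau$, and there are at most $17\tau/(su)$ easy phases. By \eqref{eq:clock} they advance the clock by at most $cu\tau/s$. Now \eqref{eq:round} gives the bound on $\E P$.
\end{proof}

\section{Equal shares of memory suffice}\label{sec:many}

We now run many copies of RENT together. Call a box \emph{tall} if its height exceeds $k/2$. The \emph{volume} of a box is its price if it is tall, and its height times its duration otherwise. Volume is at most three times price.

\begin{lemma}\label{lem:pack}
Suppose each processor has a chain of boxes of total duration at most $L$, and the height of each box is revealed when the previous one ends. If all heights are at most $k$ and the total volume is $V$, the chains can be executed online with $k$ slots in $L+24V/k$ steps.
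\end{lemma}

\begin{proof}
A running box reserves as many slots as its height. If a tall box is waiting, let the running boxes finish and then run it alone. Otherwise start waiting boxes as long as one fits.

Each tall box accounts for at most $6sk$ steps, which is at most $24/k$ times its volume. Consider any other step. If some box waits, more than $k/2$ slots are reserved by boxes that are not tall; the number of such steps is at most $2/k$ times their volume. If no box waits, every unfinished chain advances, and this happens at most $L$ times.
\end{proof}

The algorithm SHARE$(R)$ takes a power of two $R\in[2,p]$. It has one \emph{epoch} for each integer $e\ge0$ with $n_e=p/R^e\ge1$. At most $n_e$ processors are unfinished when epoch $e$ starts. Let $u_e$ be the largest power of two not exceeding $\max(1,k/(Rn_e))$, and let $\theta_e=Ru_e\le k$.

As long as more than $n_e/R$ processors are unfinished, the epoch runs \emph{rounds} with budgets $L=s,2s,4s,\dots$. In a round, each unfinished processor starts RENT$(u_e,R)$ on the rest of its sequence, with fresh random choices. It stops at the first of the following events:
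\begin{itemize}
\item its sequence ends;
\item on completing a request, it has spent at least $L$ steps in boxes of height $u_e$;
\item its next box would raise the total price of its higher boxes above $\theta_eL$.
\end{itemize}
The boxes are executed as in lemma~\ref{lem:pack}.

Each chain has duration at most $5L$ and volume at most $4\theta_eL$. Put $\kappa_e=n_e\theta_e/k$, which exceeds $1/2$. A round then takes $O(\kappa_eL)$ steps. Since $p\le h$, we have $\kappa_e\le1$ for $e\ge1$ and $\kappa_0\le1+Rh/k$.

\begin{theorem}\label{thm:share}
If $1\le q\le\log p$ and $R\le2^q$, then SHARE$(R)$ satisfies
\[
\E\|C\|_q\le c\,\Big(R^5\gamma+\frac{q}{\log R}\Big)\|C^*\|_q.
\]
\end{theorem}

\begin{proof}
Put $b_e=\lfloor n_e/(4R)\rfloor+1$, so that $n_e\le4Rb_e$. Every sequence $v_1\ge v_2\ge\dots\ge0$ satisfies
\begin{equation}\label{eq:ranks}
\sum_eb_ev_{b_e}\le6\sum_jv_j.
\end{equation}
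Indeed $bv_b\le2\sum_{b/2<j\le b}v_j$, and each $j$ lies in $(b_e/2,b_e]$ for at most three epochs.

Let $T_e$ be the $b_e$th largest entry of $C^*$; it is nondecreasing in $e$. Let $a_e$ be the $b_e$th largest offline area among the processors with $C^*_i\le T_e$, or $0$ if there are fewer than $b_e$ of them. Apply \eqref{eq:ranks} to the areas of these processors. With \eqref{eq:opt} this gives
\begin{equation}\label{eq:areas}
\sum_{f\le e}b_fa_f\le6hT_e.
\end{equation}

\emph{The length of an epoch.} Call processor $i$ \emph{good} for epoch $e$ if $C^*_i\le T_e$ and $A_i\le a_e$. At most $2(b_e-1)\le n_e/(2R)$ processors are not good. If $T_e=0$ the epoch has no rounds, so suppose $T_e\ge s$.

Let $\alpha=\rho+\log\log p$. Since $k/u_e\le2p^2$, theorem~\ref{thm:rent} applies with $\lambda=O(\alpha)$. If $L\ge36T_e$, Markov's inequality shows that a good processor fails to finish in a round of budget $L$ with probability at most
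\[
\frac cL\Big(\frac{T_e}{R}+\frac{R^3\alpha a_e}{\theta_e}\Big).
\]
Set $B_e=c\,(T_e+R^4\alpha a_e/\theta_e)$ with $c$ large enough. For $L\ge B_e$ the failure probability is then at most $1/(8R)$. Given the history before the round, failures of different processors are independent.

The epoch continues after such a round only if more than $n_e/(2R)$ good processors fail. The number that fail has mean and variance at most $n_e/(8R)$. By the inequalities of Markov and Chebyshev, the epoch continues with probability at most
\[
\varepsilon_e=\min(1/4,\ R/n_e).
\]
Note that $\sum_e\varepsilon_e=O(1)$.

The rounds up to the first with $L\ge B_e$ take $O(\kappa_eB_e)$ steps. The $j$th round after that takes $O(2^j\kappa_eB_e)$ steps and is run with probability at most $\varepsilon_e^{\,j}$. So the epoch lasts at most $G_e+Z_e$ steps, where $Z_e\ge0$ and
\[
G_e=c\,\big(\kappa_eT_e+R^5\gamma\,b_ea_e/h\big),\qquad \E Z_e\le c\,\varepsilon_eG_e.
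\]

\emph{Summing over epochs.} For a nonnegative sequence $g$ define
\[
N(g)=\Big(\sum_en_e\Big(\sum_{f\le e}g_f\Big)^q\Big)^{1/q}.
\]
At most $n_e$ processors finish in epoch $e$, so $\|C\|_q\le N(G)+N(Z)$. By Minkowski's inequality, $N(Z)\le\sum_f(2n_f)^{1/q}Z_f$. Since $n_f^{1/q}G_f\le N(G)$ for each $f$, it follows that $\E N(Z)\le cN(G)$.

Let $D=\lceil q/\log R\rceil$. By \eqref{eq:areas} and the bounds on $\kappa_e$,
\[
\sum_{e-D<f\le e}G_f\le\beta T_e,\qquad\text{where }\beta=c\,(D+R^5\gamma).
\]
Hence $\sum_{f\le e}G_f\le\beta\sum_{j\ge0}T_{e-jD}$, omitting terms with negative index. The choice of $D$ gives $n_e^{1/q}\le2^{-j}n_{e-jD}^{1/q}$. By Minkowski's inequality and \eqref{eq:ranks},
\[
N(G)\le2\beta\Big(\sum_en_eT_e^q\Big)^{1/q}\le2\beta\,(24R)^{1/q}\|C^*\|_q\le96\beta\,\|C^*\|_q.\qedhere
\]
\end{proof}

This yields the upper bound in theorem~\ref{thm:main}. All $\ell_q$ norms on $\mathbb R^p$ with $q\ge\log p$ agree within a factor $2$, so we may assume $q=\bar q$. Take $R$ to be the largest power of two not exceeding $\min(2^q,\,2+(q/\gamma)^{1/6})$. Then
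\[
R^5\gamma=O(\gamma+q^{5/6}\gamma^{1/6})=O(\Gamma),\qquad q/\log R=O(\Gamma).
\]
When $h=k$, the single algorithm SHARE$(2)$ has ratio $O(\log k)$ for all $q$ at once.

\section{The upper bound is tight for all memory sizes and norms}\label{sec:lower}

Throughout this section $s\ge k^2$. We first construct random sequences on which an online algorithm must spend either much area or much time. We then chain them so that it cannot tell which processors can afford to spend time.

\begin{definition}\label{def:stage}
Let $y$ and $J$ be positive integers. A \emph{stage} of rate $y$, length $T$ and gap $g\ge1$ is a random sequence with the following properties.
\begin{enumerate}
\item Its expected number of requests is $T/s$.
\item Every online service with at most $k$ slots has $\E[A+y\tau]=\Omega(yT)$.
\item Some online service with at most $k$ slots, started at any point with an empty memory, serves the rest with conditional expectation $\E[A+y\tau]=O(yT)$.
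\item It can be served offline in boxes with heights in $[Jy,h]$ and expected total price $O(yT/g)$.
\end{enumerate}
\end{definition}

Concatenating independent copies on new pages multiplies $T$ and preserves these properties, with the same absolute constants. When analysing one copy we count only its own pages in the occupancy.

\begin{lemma}\label{lem:tree}
If $K\ge3$ is an integer and $4^{K+1}Jy\le h$, there is a stage of rate $y$ and gap $\ln K$.
\end{lemma}

\begin{proof}
Put $x=4Jy$ and $x_j=4^jx$. Take a complete $4$-ary tree of height $K$ with $x$ pages at each leaf. A \emph{$0$-episode} at a leaf, also called a \emph{visit}, makes $4J$ passes over its pages. For $j\ge1$, a \emph{$j$-episode} at a node of height $j$ repeatedly runs a $(j-1)$-episode at a uniformly random child, and stops after each repetition with probability $1/16$.

The stage consists of two $K$-episodes on disjoint trees. It has $N=2\cdot16^K$ visits in expectation. So property 1 holds with $T=4JsxN$, and $yT=sx^2N$. Property 3 follows by serving each visit with $x$ slots, since the expected number of remaining visits is always $O(N)$.

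\emph{Property 4.} Partition a $j$-episode into episodes, paying $x_i^2$ for each $i$-episode used. Let $x_j^2Y_j$ be the least possible payment, and let $\eta_j=\E Y_j$. Then $Y_0=1$ and $Y_j=\min(1,S/16)$. Here $S$ is the sum of $M$ independent copies of $Y_{j-1}$, and $M$ is geometric with mean $16$. By Jensen's inequality given $M$,
\[
\eta_{j-1}-\eta_j=\E\Big(\frac S{16}-1\Big)^+\ge\E\Big(\frac{M\eta_{j-1}}{16}-1\Big)^+\ge\Pr\Big[M\ge\frac{32}{\eta_{j-1}}\Big]\ge\exp(-3/\eta_{j-1}).
\]
Summing over $j$ gives $K\exp(-3/\eta_K)\le1$, so $\eta_K\le3/\ln K$.

Cut each $i$-episode of the cheapest partition after every $sx_i$ requests. Each piece fits in a box of height $x_i$. The expected total price is at most $sx^2N\eta_K+hT/s=O(yT/\ln K)$.

\emph{Property 2.} A $j$-episode requests any given page below its node with probability at least $1/2$. Indeed, by induction each repetition requests it with probability at least $1/8$. The episode therefore stops before requesting it with probability at most $(1/16)/(1/8)$.

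Consider a visit in the first $K$-episode, and let $m$ be the occupancy at its end. Let $j\le K$ be the largest index with $m\ge x_j/2$, or $0$ if there is none. With probability $16^{-j}$, independently of the past, the current $j$-episode ends here. In that case call the next $j$-episode \emph{selected}.

If $j=K$, none of the selected episode's $x_j$ pages is in memory. Otherwise its node is uniform among four siblings, so at most $m/4<x_j/2$ of them are in memory in expectation. Thus the number of absent pages that it requests has expectation at least $x_j/4$, and it never exceeds $x_j$. With probability at least $1/8$ the episode therefore has at least $x_j/8$ faults; call it \emph{costly} if so. Since $16^{-j}x_j^2=x^2$,
\begin{equation}\label{eq:costly}
\E\sum_{\text{costly episodes}}x_j^2\ge x^2N/16.
\end{equation}

Consider the occupancies just before and during a costly $j$-episode. One of three cases holds.
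\begin{itemize}
\item \emph{All are at least $x_j/4$.} Charge $x_j/4$ to each of its faults, for a total of at least $x_j^2/32$. A fault $r$ is charged at most once for each $j$ with $x_j/4\le m(r)$, so it receives at most $2m(r)$.
\item \emph{One is below $x_j/4$ and one is at least $x_j/2$.} The occupancy crosses the band $[x_j/4,x_j/2]$. It starts at $0$, so at least half of all crossings of this band are upward. An upward crossing includes, for each integer in $(x_j/4,x_j/2]$, a fault with that occupancy. These occupancies sum to at least $x_j^2/16$, and the bands for different $j$ are disjoint.
\item \emph{All are below $x_j/2$.} Then $j=0$, and each of the $4J$ passes has at least $x/2$ faults. The visit contributes at least $sx^2/2$ to $y\tau$.
\end{itemize}
By \eqref{eq:area}, the sum in \eqref{eq:costly} is therefore at most $c(A+y\tau)/s$. This proves property 2.
\end{proof}

The second stage is a variant of the classic lower bound for randomized paging~\cite{mark,young}.

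\begin{lemma}\label{lem:flat}
Let $d=\max(k-h+1,y)$. If $d\le k/100$ and $Jy\le h$, there is a stage of rate $y$ and gap $\ln(k/d)$. All its offline boxes have height $h$, and each of its requests is an online fault with probability at least $y/(2k)$.
\end{lemma}

\begin{proof}
Take $a=\lfloor k/2\rfloor$ \emph{hot} pages and $k-a+d$ \emph{cold} pages. Make $N$ independent requests, where $N$ is large, and put $T=sN$. Each request is a uniformly random cold page with probability $y/(2d)$, and a uniformly random hot page otherwise.

\emph{Property 2.} Each page has probability at least $y/(2dk)$, and at least $d$ pages are absent from memory. So a request faults with probability at least $y/(2k)$. If the preceding occupancy $m$ is below $a/2$, it faults with probability at least $1/4$. In either case, $m+y$ times the fault probability is at least $y/10$. The occupancy preceding a fault is at most that of the previous fault, so \eqref{eq:area} gives $\E[A+y\tau]\ge syN/10$.

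\emph{Property 3.} Use $k$ slots, evict only when necessary, and never evict a hot page. This has at most $2k+Ny/k$ faults in expectation, so $\E[A+y\tau]=O(syN)$.

\emph{Property 4.} Keep the hot pages in $a$ slots. Divide the cold requests greedily into maximal segments with $h-a$ distinct pages. After the first segment, each can be served offline in the other $h-a$ slots with at most $k+d-h<2d$ faults. The lengths of the segments are independent and identically distributed, with mean at least
\[
\sum_{i=2d}^{k-a}\frac{k-a}{i}=\Omega(k\ln(k/d)).
\]
For large $N$ the expected number of faults is thus $O(Ny/(k\ln(k/d)))$.

Cut this service whenever $h$ faults or $sh$ requests have accumulated. Each piece fits in a box of height $h$. The total price is at most $sh^2+hN$ plus $sh$ times the number of faults, which is $O(yT/\ln(k/d))$ in expectation.
\end{proof}

\begin{proof}[Proof of the lower bound in theorem~\ref{thm:main}]
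Again assume $q=\bar q$. We give input distributions whose expected offline cost is arbitrarily large, so additive terms do not help.

\emph{Easy cases.} Sequences that never repeat a page show that the ratio is at least $1$. If $\rho$ exceeds a suitable constant, give one processor a long stage from lemma~\ref{lem:flat} with $y=J=1$. Its expected time is $\Omega(T/k)$ online and $O(T/(\rho h))$ offline. So the ratio is always $\Omega(\rho)$.

This suffices when $p$ is bounded or $\rho\ge\log p$, since then $\Gamma=O(\rho)$. If $p$ is large and $k/h>p^{1/4}$, then $\Gamma=O(1)$. We may therefore assume that $p$ is large, $\rho<\log p$ and $k/h\le p^{1/4}$.

\emph{The input.} Take positive integers $R$ and $J\le3\log p$ with $R^{J-1}\le2^{q/2}$. For $1\le j\le J$ put
\[
n_j=p/R^{j-1}\ge\sqrt p,\qquad y_j=\lceil k/n_j\rceil\le2k/n_j.
\]
Lemma~\ref{lem:tree} with $K=\lfloor(\log p)/10\rfloor$ gives a stage of rate $y_j$ and gap $\Omega(\log\log p)$. If $\rho$ exceeds a suitable constant, lemma~\ref{lem:flat} gives one of gap $\Omega(\rho)$. Choosing the better of the two gives gap $\Omega(\gamma k/h)$. By concatenation, give all $J$ stages the same large length $T$.

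Each processor receives independent copies of stages $1,2,\dots$ on new pages. After each stage $j<J$, its sequence continues with probability $1/R$ and otherwise ends. Call a processor \emph{long} if its sequence contains stage $J$.

\emph{The offline cost.} First serve all but the last stage of every processor in boxes, using lemma~\ref{lem:pack} with $h$ slots. The expected total price is
\[
\sum_{j<J}n_{j+1}\cdot O\Big(\frac{y_jTh}{\gamma k}\Big)=O\Big(\frac{JTh}{R\gamma}\Big).
\]
The boxes of stage $j$ have height at least $Jy_j$, so their expected duration for one processor is $O(T/J)$. Then serve all the last stages in parallel with one slot each. Each takes expected time at most $T$.

As $T\to\infty$, the law of large numbers applies in $L^1$ to these finitely many durations divided by $T$. Taking maxima over processors therefore still gives expected time $O(T)$. Hence
\begin{equation}\label{eq:off}
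\E\|C^*\|_q=O\Big(p^{1/q}\,T\Big(1+\frac J{R\gamma}\Big)\Big).
\end{equation}

\emph{The online cost.} Fix an online algorithm and a time $t\ge s$. For the analysis, modify each processor's service. Requests started before $t$ are served as the algorithm serves them; call this part \emph{early}. The rest is served by property 3, in a private memory.

Let $A_{ij}$ and $\tau_{ij}$ be the area and time of the modified service of processor $i$ on stage $j$. That service is online, so property 2 gives
\begin{equation}\label{eq:on}
\frac1p\sum_i\E\Big[\sum_j\Big(\frac{A_{ij}}{y_j}+\tau_{ij}\Big)\Bigm|i\text{ is long}\Big]\ge c_1JT
\end{equation}
for an absolute constant $c_1>0$.

The early times contribute at most $2t$ to the left side. The early area $A'_{ij}$ is determined before the algorithm learns whether $i$ continues past stage $j$. Taking $A'_{ij}=0$ if $i$ has no stage $j$, we get
\[
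\E[A'_{ij}\mid i\text{ is long}]=\frac p{n_j}\,\E A'_{ij}.
\]
Since $n_jy_j\ge k$ and the total early area is at most $2kt$, the early areas also contribute at most $2t$.

Let $\Lambda$ be the number of long processors unfinished at time $t$. By property 3, the remaining contribution to \eqref{eq:on} is $O(JT\,\E\Lambda/n_J)$. Taking $t=c_1JT/8$ therefore gives $\E\Lambda=\Omega(n_J)$.

The number of long processors is binomial with mean $n_J\ge1$, so $\E\Lambda^2\le2n_J^2$. By the Paley--Zygmund inequality, $\Lambda=\Omega(n_J)$ with constant probability. Since $n_J\ge2^{-q/2}p$,
\[
\E\|C\|_q\ge t\,\E\Lambda^{1/q}=\Omega(p^{1/q}JT).
\]

\emph{The ratio.} Comparing with \eqref{eq:off}, the ratio is $\Omega(\min(J,R\gamma))$. The choice $R=1$, $J=\lceil\gamma\rceil$ gives $\Omega(\gamma)$. The choice
\[
R=\lceil2+q/\gamma\rceil,\qquad J=1+\Big\lfloor\frac q{2\log R}\Big\rfloor
\]
gives $\Omega(q/\log(2+q/\gamma))$. Together these give $\Omega(\Gamma)$.
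\end{proof}

\section{Consequences for green paging and for the offline problem}\label{sec:apps}

In green paging with minimum capacity $u$, one processor pays at each step the larger of $u$ and the number of slots it uses. Within a factor $2$, its cost is $A+u\tau$.

\begin{corollary}
Let the maximum capacity be $h$ offline and $k=2h$ online, with $h/u\ge4$. Green paging has a randomized algorithm of ratio $O(\log\log(h/u))$. This is optimal if $s\ge k^2$.
\end{corollary}

\begin{proof}
Round $u$ down to a power of two and apply theorem~\ref{thm:rent} with $R=2$; here $\rho=O(1)$. For the lower bound we may assume that $h/u$ is large. Use long stages from lemma~\ref{lem:tree} with $y=u$, $J=1$ and $K=\lfloor\log_4(h/u)\rfloor-1$. Their offline boxes have height at least $u$, so each costs at most three times its price.
\end{proof}

The factor $\log p/\log\log p$ for makespan comes from ignorance of the future and not from computational hardness.

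\begin{corollary}
Offline parallel paging has a polynomial-time constant-factor approximation for makespan, with no extra memory.
\end{corollary}

\begin{proof}
Whether a segment fits in a box of a given height can be tested by running the optimal offline replacement rule. For a bound $B$, dynamic programming over prefixes then finds each processor's cheapest chain of boxes whose heights sum to at most $B$. Try every $B$ up to twice the length of the longest sequence, pack the chains by lemma~\ref{lem:pack}, and keep the best schedule.

Let $T$ be the optimal makespan. A block of size $\mu$ from lemma~\ref{lem:blocks} fits in a box of height $\mu$ that keeps a subset of the reference memory. So for $B=\lfloor2\max_i\tau_i/s\rfloor$, the chains found last at most $6T$ steps each. By \eqref{eq:opt} their total price is at most $4kT$. They are therefore packed in $O(T)$ steps.
\end{proof}

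\section{Conclusions}\label{sec:end}

For randomized algorithms and equal memories, dividing the memory among processors costs only a constant factor more than managing it for one. Extra memory removes the cost of replacement and exposes two smaller costs of allocation. The first, $\log\log p$, is for not knowing which capacity suits a processor now, and it disappears once $k/h$ reaches $\log\log p$. The second, $\log p/\log\log p$ for makespan, is for not knowing which processors will finish last. It persists even when $k/h$ is polylogarithmic in $p$.

Three limitations suggest further work. Our lower bounds assume $s\ge k^2$, and the optimal ratio for small latencies remains to be found. Our algorithm keeps processors waiting, so the upper bounds do not cover models that forbid this. Finally, the lower bound for shared pages rests on the optimum's ability to prefetch. It would be interesting to know what ratio is achievable against an optimum that is denied this advantage.

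\end{document}
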